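# A Short Proof of the Explicit Formulas for the Bessel Model

Claude

*Autonomous unpublished manuscript*

Bump, Friedberg and Furusawa [BFF] evaluated the spherical vector in the Bessel model of an unramified principal series representation of the split group $SO(2n+1)$. Their formulas enter the unramified computation of a number of Rankin–Selberg integrals. This paper gives a short proof of those formulas, including the normalizing factors, functional equations and analytic continuation. The split and nonsplit models are treated together.

The proof in [BFF] follows Casselman and Shalika [Ca1, CS]. One expands the Bessel function as a sum over the Weyl group, computes one term, and finds the others from functional equations in the Satake parameters. Most of the labor is in the functional equations. They require a separate theory in rank one, the uniqueness of Waldspurger's model, estimates in several domains, and Hartogs' theorem. Functional equations also underlie the generalizations of Kato, Murase and Sugano [KMS], Sakellaridis [Sa] and Xin [Xi], and the treatment of the nonsplit model through the Iwahori–Hecke algebra by Brubaker, Bump and Friedberg [BBF].

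Here no functional equation is needed. The expansion over the Weyl group is normally used for dominant coweights, but *it remains true one step outside the dominant chamber*. Just outside each wall the Bessel function satisfies an elementary relation, and these $n$ relations determine the ratios of all the terms. The functional equations are then read off from the answer. Besides standard decompositions of the group, the proof of the formula uses only the Gindikin–Karpelevich formula. It needs neither a uniqueness theorem nor a Hecke algebra.

Several ingredients are borrowed. For dominant coweights, the expansion in Lemma 3.1 is Casselman's [Ca1]. The convergence estimate, the first identity of Lemma 3.2(3), and the split case of Lemma 3.3 correspond to Lemmas 3.3, 4.2 and 4.3 of [BFF], and are proved again here. Determining a sum of exponentials from boundary conditions on the walls is the idea of the Bethe ansatz; see van Diejen and Emsiz [DE] for its connection with Macdonald's spherical functions. Our boundary conditions play the part of the characters of the finite Hecke algebra in [BBF] and in Chan and Savin [ChS]. For Whittaker functions, Gurevich [Gu] and Luo [Lu] avoid functional equations in a different way, through the structure of the Iwahori–Hecke algebra.

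## 1. Notation and Statement of Results

Let $F$ be a nonarchimedean local field of characteristic not 2, with integers $\mathcal O$, prime ideal $\mathfrak p=\varpi\mathcal O$, and residue field of order $q$. Put $\tau=q^{-1/2}$. Fix an additive character $\psi$ that is trivial on $\mathcal O$ but not on $\mathfrak p^{-1}$.

Give $F^{2n+1}$ the ordered basis $v_1,\dots,v_n,v_0,v_{-n},\dots,v_{-1}$ and the quadratic form $x_0^2+\sum_{i=1}^n x_ix_{-i}$. Let $G$ be its special orthogonal group, $K=G\cap GL(2n+1,\mathcal O)$, and $B=AN$ the upper triangular Borel subgroup, with modular character $\delta$. For a subgroup $Y$ we write $Y(\mathcal O)=Y\cap K$, and we normalize Haar measure on $Y$ so that $Y(\mathcal O)$ has volume 1. For $\lambda\in\mathbb Z^n$ put
$$\varpi^\lambda=\operatorname{diag}(\varpi^{\lambda_1},\dots,\varpi^{\lambda_n},1,\varpi^{-\lambda_n},\dots,\varpi^{-\lambda_1}),\qquad\text{so that}\qquad \delta^{1/2}(\varpi^\lambda)=\prod_i\tau^{(2n-2i+1)\lambda_i}.$$
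The positive roots $r$ are $e_i\pm e_j$ $(i<j)$ and $e_i$, with coroots $r^\vee=e_i\pm e_j$ and $2e_i$. We call $\lambda$ *dominant* if $\lambda_1\ge\dots\ge\lambda_n\ge0$. The Weyl group $\Omega$ is generated by the transpositions $s_i=(i,i+1)$, $i<n$, and the sign change $s_n$ of the last coordinate. Its elements are represented in $K$, and its long element is $w_0=-1$.

Identify the span $V_0$ of $v_n,v_0,v_{-n}$ with the space of matrices $\left(\begin{smallmatrix}x_0&x_n\\x_{-n}&-x_0\end{smallmatrix}\right)$. Conjugation gives a homomorphism $\iota:GL(2,F)\to G$ with image $M=SO(V_0)$. Put
$$m(x)=\iota\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad t(y)=\iota\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad s_n=\iota\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Thus $t(\varpi)=\varpi^{e_n}$. Let $w_1$ exchange $v_i$ and $v_{-i}$ for $0<i<n$, and act on $V_0$ by $(-1)^{n-1}$. It commutes with $M$, and we take $w_0=w_1s_n$. Let $U\subset N$ consist of the matrices whose middle $3\times3$ block is the identity. Then $N=U\,m(F)$, and conjugation by $M$ preserves $U$ and its measure.

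Fix $a,b,c\in\mathcal O$ with $b^2+4ac\in\mathcal O^\times$, and let $S=\left(\begin{smallmatrix}b/2&a\\c&-b/2\end{smallmatrix}\right)\in V_0$. Define a character of $U$ by
$$\theta_S(u)=\psi\big(u_{12}+\dots+u_{n-2,n-1}+(uS)_{n-1}\big),$$
where $(uS)_{n-1}$ is the coefficient of $v_{n-1}$ in the vector $uS$. If $n=1$, then $U$ is trivial. The character $\theta_S$ is trivial on $U(\mathcal O)$ even when $q$ is even, since orthogonality forces $u_{n-1,0}\in2\mathcal O$ there. For $g\in M$ we have $\theta_S(gug^{-1})=\theta_{g^{-1}S}(u)$. Hence the stabilizer $T$ of $S$ in $M$ fixes $\theta_S$. Put $R=TU$. There are two cases, and in each we fix a character $\omega$ of $T$ and some further data.

- **Nonsplit case.** Here $b^2+4ac$ is not a square. Put $\omega=1$ and
$$\eta=-1,\qquad P(x)=1-q^{-1}x^2,\qquad \gamma=w_1,\qquad g_\lambda=\varpi^\lambda .$$
- **Split case.** Here $a=c=0$, so $T=t(F^\times)$. For $\beta\in\mathbb C^\times$ put $\omega(t(y))=\beta^{\operatorname{ord}y}$ and
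$$\eta=1,\qquad P(x)=(1-\tau\beta x)(1-\tau\beta^{-1}x),\qquad \gamma=w_0m(1),\qquad g_\lambda=m(1)\varpi^\lambda .$$

In the nonsplit case, all references to $\beta$ are to be ignored.

For $\alpha\in(\mathbb C^\times)^n$ write $\alpha^\lambda=\prod\alpha_i^{\lambda_i}$. Let $(\pi,V)$ be obtained by normalized induction from the unramified character $\varpi^\lambda\mapsto\alpha^\lambda$ of $B$. Let $\Phi\in V$ be equal to 1 on $K$. Define
$$\mathcal B(\Psi)=\int_T\int_U\Psi(\gamma ut)\,\theta_S(u)^{-1}\omega(t)^{-1}\,du\,dt,\qquad H(g)=\mathcal B(\pi(g)\Phi).\tag{1.1}$$
We shall see that the integral converges absolutely in the region
$$|\alpha_1|<\dots<|\alpha_{n-1}|<\min|\alpha_n^{\pm1}|,\qquad\text{and, in the split case,}\quad|\alpha_n|<q^{1/2}\min|\beta^{\pm1}|.\tag{1.2}$$
A change of variables then shows that $\mathcal B$ is a *Bessel functional*:
$$\mathcal B(\pi(tu)\Psi)=\omega(t)\theta_S(u)\mathcal B(\Psi).\tag{1.3}$$
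So $H$ is determined by one value on each double coset in $R\backslash G/K$.

The group $\Omega$ acts on $\alpha$ by permutations and inversions. Let $\mathcal A=\sum_{w\in\Omega}\operatorname{sgn}(w)\,w$ and $\rho=(n,n-1,\dots,1)$, and put
$$\Delta=\mathcal A(\alpha^{-\rho})=\alpha^{-\rho}\prod_{r>0}(1-\alpha^{r^\vee}),\qquad C=\frac{\prod_{r>0}(1-q^{-1}\alpha^{r^\vee})}{\prod_{i=1}^nP(\alpha_i)}.$$
The two expressions for $\Delta$ agree by Weyl's denominator formula.

**Theorem 1.1.** *In the region (1.2) the integral (1.1) converges absolutely. The function $H$ is supported on the double cosets $Rg_\lambda K$ with $\lambda$ dominant, and for such $\lambda$*
$$H(g_\lambda)=C\cdot\frac{\delta^{1/2}(\varpi^\lambda)}{(1-\eta q^{-1})\,\Delta}\;\mathcal A\Big(\alpha^{-\lambda-\rho}\prod_{i=1}^nP(\alpha_i)\Big).\tag{1.4}$$

**Corollary 1.2.** *For every $g\in G$, the function $\mathcal H(g)=C^{-1}H(g)$ extends to a Laurent polynomial in $\alpha,\beta$, invariant under $\Omega$. Moreover $\mathcal H(1)=1$. If $\lambda$ is dominant and $\lambda_n=0$, then*
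$$\mathcal H(g_\lambda)=\delta^{1/2}(\varpi^\lambda)\,\Delta^{-1}\mathcal A\Big(\alpha^{-\lambda-\rho}\prod_{i=1}^{n-1}P(\alpha_i)\Big).\tag{1.5}$$

Restriction to $K$ identifies $V$ with a space $X$ that does not depend on $\alpha$. Let $\Gamma$ be the dense open set of parameters for which $\alpha$ has trivial stabilizer in $\Omega$, no $\alpha^{r^\vee}$ equals $q^{\pm1}$, and no $P(\alpha_i)$ vanishes.

**Theorem 1.3.** *For each $\Psi\in X$, the integral $\mathcal B(\Psi)$ extends to a rational function of $\alpha,\beta$ that is regular on $\Gamma$. At every point of $\Gamma$ the extension is a Bessel functional.*

These statements contain Theorems 1.3–1.7 of [BFF], where
$$k_1=\lambda_n,\qquad k_i=\lambda_{n+1-i}-\lambda_{n+2-i}\quad(i>1),\qquad q^{e_k}=\delta^{1/2}(\varpi^\lambda).$$
The split case with $n=1$, twisted by an unramified character of the determinant, is their Theorem 1.1 on the Waldspurger model.

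Two conventions call for comment. First, the coordinates of [BFF] presuppose that $q$ is odd. Ours arise from theirs by doubling the $x_{-i}$, and they allow even $q$ as well. Their triple $(a,b,c)$ becomes $(a,2b,2c)$, and their $n(1)$ becomes $m(-1/2)$. The latter is conjugate to $m(1)$ under $T(\mathcal O)$, so it gives the same $\mathcal B$ and the same values of $H$.

Second, the condition that the discriminant be a unit is implicit in [BFF], whose §4 uses the unramified torus. It cannot be dropped. For $n=1$ and $(a,b,c)=(1,0,\varpi)$, their integral over $T(\mathcal O)$ gives $H(t(\varpi))=\tau\alpha_1$, which is not invariant under $\Omega$.

## 2. Convergence and Double Cosets

Let $\bar N$ be the group opposite to $N$, and let $I\subset K$ be the Iwahori subgroup of matrices that are upper triangular modulo $\mathfrak p$. We use the Iwasawa, Cartan and Bruhat decompositions, together with
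$$G=\bigsqcup_{w\in\Omega}BwI,\qquad I=N(\mathcal O)A(\mathcal O)\bar N(\mathfrak p).$$
In particular $\dim V^I=|\Omega|$. We also use the following classical result ([Ca1], §3 and Theorem 3.1; [Ca2], §6.4).

**Gindikin–Karpelevich formula.** *Let $w\in\Omega$, and suppose that $|\alpha^{r^\vee}|<1$ for every $r>0$ with $w^{-1}r<0$. Then*
$$\Lambda_w(\Psi)=\int_{N\cap w^{-1}\bar Nw}\Psi(w\nu)\,d\nu$$
*converges absolutely for all $\Psi\in V$. For $\nu\in N$ and $\lambda\in\mathbb Z^n$,*
$$\Lambda_w(\pi(\nu\varpi^\lambda)\Psi)=\delta^{1/2}(\varpi^\lambda)\,\alpha^{w\lambda}\Lambda_w(\Psi),\qquad \Lambda_w(\Phi)=\prod_{r>0,\ w^{-1}r<0}\frac{1-q^{-1}\alpha^{r^\vee}}{1-\alpha^{r^\vee}}.\tag{2.1}$$

Put $K_M=\iota(GL(2,\mathcal O))\subset K$.

**Lemma 2.1.**

1. *In the nonsplit case $a$ is a unit, $T\subset K_M$, and $T$ is transitive on $\mathbb P^1(F)$. Moreover $K_M\varpi^\lambda\subset T\varpi^\lambda K$ for every $\lambda\in\mathbb Z^n$.*
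2. *In both cases $G=\bigcup_{\lambda_n\ge0}Rg_\lambda K$.*

*Proof.* (1) The matrix $Z=S+b/2$ is integral, with characteristic polynomial $x^2-bx-ac$. By Hensel's lemma this polynomial is irreducible modulo $\mathfrak p$. So $a$ is a unit, and $\mathcal O[Z]$ is the ring of integers of an unramified quadratic extension. Thus $T=\iota(F[Z]^\times)=\iota(\mathcal O[Z]^\times)$. The field $F[Z]$ acts on $F^2$ as on a line, which gives transitivity.

Consequently any element of $K_M$ is an element of $T$ times a triangular element of $K_M$, upper or lower as we please. Choose it lower if $\lambda_n\ge0$ and upper otherwise. Then conjugation by $\varpi^{-\lambda}$ keeps it in $K$.

(2) By the Iwasawa decomposition, $G$ is the union of the sets $U\varpi^\mu MK$ with $\mu_n=0$, and such $\varpi^\mu$ commute with $M$. So it is enough to treat elements of $M$. In the nonsplit case, use the Cartan decomposition of $M$ and (1). In the split case $M=T\,m(F)K_M$. Here $m(x)\in K_M$ if $x\in\mathcal O$, and otherwise $m(x)=t(x)m(1)t(x^{-1})$ with $\operatorname{ord}x^{-1}>0$. ∎

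**Lemma 2.2.** *For $\Psi\in X$, the integral $\mathcal B(\Psi)$ converges absolutely and is holomorphic in the region (1.2). This region is connected.*

*Proof.* Let $\Phi'$ be the spherical vector with parameters $|\alpha_i|$. Then $|\Psi|$ is at most a constant times $\Phi'$. Write $\gamma=w_1\gamma'$ with $\gamma'\in M$, and move $\gamma'$ past $U$. The inner integral of (1.1), taken with absolute values, is then at most a constant times $\Lambda_{w_1}(\pi(\gamma't)\Phi')$. This converges by the first condition in (1.2), because $w_1$ makes every positive root negative except $e_n$.

In the nonsplit case $\gamma't\in K$, and convergence follows. In the split case
$$\gamma't(y)=\iota\begin{pmatrix}0&1\\y&1\end{pmatrix}\in N\,t(\varpi^{|\operatorname{ord}y|})\,K.$$
By (2.1) the bound is a constant times $|\tau\alpha_n|^{|\operatorname{ord}y|}$. The second condition in (1.2) makes this integrable against $|\beta|^{-\operatorname{ord}y}$.

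At each point of $T\times U$ the integrand is a constant times a monomial in $\alpha,\beta$. So $\mathcal B(\Psi)$ is an absolutely convergent Laurent series, hence holomorphic. Finally, (1.2) is a convex condition on the logarithms of the absolute values, so the region is connected. ∎

## 3. Proof of the Explicit Formula

An alternating Laurent polynomial is divisible by $\Delta$, and $C$ has no pole in (1.2). Both sides of (1.4) are therefore holomorphic in (1.2). It suffices to prove (1.4) on a dense subset of a nonempty open part of that region. We may thus assume that
$$|\alpha_1|<\dots<|\alpha_n|<1,\qquad \tau<|\beta|<\tau^{-1},\qquad P(\alpha_i^{\pm1})\ne0,\qquad \alpha^\lambda\ne1\ \text{ for }\lambda\neq0.\tag{3.1}$$
Then every $\Lambda_w$ converges, every $\Lambda_w(\Phi)$ is nonzero, and the orbit $\Omega\alpha$ has $|\Omega|$ elements.

For *arbitrary* $\lambda\in\mathbb Z^n$ put
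$$\xi_\lambda=\delta^{-1/2}(\varpi^\lambda)\int_{N(\mathcal O)}\pi(\nu\varpi^\lambda)\Phi\,d\nu,\qquad f(\lambda)=\mathcal B(\xi_\lambda),\qquad h(\lambda)=\delta^{-1/2}(\varpi^\lambda)H(g_\lambda).$$
Call $\lambda$ *almost dominant* if $\langle r,\lambda\rangle\ge-1$ for every positive root $r$. Let $\phi\in V^I$ be the vector supported on $Bw_0I=Bw_0N(\mathcal O)$ with $\phi(w_0)=1$.

**Lemma 3.1.** *There are constants $c(z)$, $z\in\Omega\alpha$, such that*
$$f(\lambda)=\sum_{z\in\Omega\alpha}c(z)\,z^{-\lambda}\qquad\text{for all almost dominant }\lambda.$$
*Moreover $c(\alpha)=\mathcal B(\phi)\Lambda_{w_0}(\Phi)$.*

*Proof.* Conjugation by $\varpi^{-\lambda}$ multiplies the coordinate on the root group of $-r$ by $\varpi^{\langle r,\lambda\rangle}$. If $\lambda$ is almost dominant, it therefore carries $A(\mathcal O)\bar N(\mathfrak p)$ into $K$. So this group fixes $\pi(\varpi^\lambda)\Phi$, and averaging that vector over $N(\mathcal O)$ is the same as averaging it over $I$. Hence $\xi_\lambda\in V^I$.

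By (2.1) we have $\Lambda_w(\xi_\lambda)=\Lambda_w(\Phi)\alpha^{w\lambda}$. The functions $\lambda\mapsto\alpha^{w\lambda}$ are distinct characters of the monoid of dominant $\lambda$, so they are linearly independent. It follows that the $|\Omega|$ functionals $\Lambda_w$ are independent on $V^I$, and form a basis of its dual.

Write $\mathcal B=\sum_wa_w\Lambda_w$ on $V^I$. Evaluating at $\xi_\lambda$ gives the expansion, and the term with $z=\alpha$ comes from $w=w_0$. To find $a_{w_0}$, evaluate at $\phi$. We have $\Lambda_{w_0}(\phi)=1$. For $w\ne w_0$ we have $\Lambda_w(\phi)=0$, since $wN$ does not meet $Bw_0B$. So $a_{w_0}=\mathcal B(\phi)$. ∎

The next lemma supplies the boundary conditions.

**Lemma 3.2.** *Let $\lambda\in\mathbb Z^n$.*

1. *If $\lambda_i<\lambda_{i+1}$ for some $i<n$, then $h(\lambda)=0$.*
2. *In the nonsplit case $h(\lambda)=f(\lambda)$. If $\lambda_n=0$, then $f(\lambda-e_n)=q^{-1}f(\lambda+e_n)$.*
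3. *In the split case $(1-q^{-1})h(\lambda)=f(\lambda)-\tau\beta f(\lambda-e_n)$. If $\lambda_n=0$, then $f(\lambda-e_n)=\tau\beta^{-1}f(\lambda)$.*

*Proof.* We use only (1.3) and the right $K$-invariance of $H$. In particular the lemma holds throughout (1.2).

(1) Let $u\in U$ be the element of the root group of $e_i-e_{i+1}$ with $u_{i,i+1}=y\in\mathfrak p^{-1}$. Then $\varpi^{-\lambda}u\varpi^\lambda\in K$. Since $g_\lambda=g_0\varpi^\lambda$ with $g_0\in M$,
$$H(g_\lambda)=H(g_0u\varpi^\lambda)=\theta_{g_0^{-1}S}(u)\,H(g_\lambda).$$
For $i<n-1$ the factor on the right is $\psi(y)$. For $i=n-1$ it is $\psi(a'y)$, where $a'$ is the upper right entry of $g_0^{-1}S$. This entry is $a$ in the nonsplit case and $b$ in the split case, so it is a unit. Thus the factor differs from 1 for some $y$.

For the remaining parts, note that $N(\mathcal O)=U(\mathcal O)m(\mathcal O)$ gives
$$\delta^{1/2}(\varpi^\lambda)f(\lambda)=J(\lambda):=\int_{\mathcal O}H(m(x)\varpi^\lambda)\,dx,$$
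and recall that $\delta^{1/2}(\varpi^{e_n})=\tau$.

(2) By Lemma 2.1(1), $H(k\varpi^\lambda)=H(\varpi^\lambda)$ for all $k\in K_M$. Taking $k=m(x)$ gives $f=h$. Taking $k=s_n$ gives $J(\lambda-e_n)=J(\lambda+e_n)$ when $\lambda_n=0$.

(3) If $x$ is a unit, then $m(x)\varpi^\lambda=t(x)g_\lambda t(x)^{-1}$. Also $m(\varpi x)\varpi^\lambda=t(\varpi)m(x)\varpi^{\lambda-e_n}$. Dividing $\mathcal O$ into $\mathcal O^\times$ and $\mathfrak p$, we get
$$J(\lambda)=(1-q^{-1})H(g_\lambda)+q^{-1}\beta J(\lambda-e_n),$$
which is the first identity. If $\lambda_n\le0$, then $m(\mathcal O)\varpi^\lambda\subset\varpi^\lambda K$, so $J(\lambda)=H(\varpi^\lambda)$. Since $\varpi^{e_n}\in T$, this gives $J(\lambda-e_n)=\beta^{-1}J(\lambda)$ when $\lambda_n=0$. ∎

**Lemma 3.3.** *We have $\mathcal B(\phi)=(1+q^{-1})^{-1}$ in the nonsplit case, and $\mathcal B(\phi)=(1-\tau\beta\alpha_n)^{-1}$ in the split case.*

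*Proof.* Conjugating $u$ by $t$, we may replace $\gamma ut$ by $\gamma tu$ in (1.1). For $p\in B$, the element $pw_0m(x)u$ lies in the support of $\phi$ exactly when $x\in\mathcal O$ and $u\in U(\mathcal O)$. In that event $\theta_S(u)=1$.

In the split case $\gamma t(y)=t(y)^{-1}w_0m(y^{-1})$. So only $\operatorname{ord}y=-j\le0$ contributes, and $\mathcal B(\phi)=\sum_{j\ge0}(\tau\alpha_n\beta)^j$.

In the nonsplit case write $t=\iota(k)$, where $k\in GL(2,\mathcal O)$ has bottom row $(k_1,k_2)$. If $k_1=0$, then $w_1tu\in Bw_1B$ and the integrand vanishes. Otherwise $w_1t=pw_0m(k_2/k_1)$ with $p\in B$. Now $k_2/k_1\in\mathcal O$ exactly when $k_1$ is a unit, and then $p\in K$. Hence $\mathcal B(\phi)$ is the volume of the set of $t$ for which $k_1$ is a unit. The complement of this set is the stabilizer in $T$ of a point of $\mathbb P^1(\mathcal O/\mathfrak p)$, which has index $q+1$ by transitivity. ∎

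*Proof of Theorem 1.1.* Convergence is Lemma 2.2. The assertion about the support follows from Lemmas 2.1(2) and 3.2(1). To prove (1.4), put
$$d(z)=c(z)\quad\text{(nonsplit case)},\qquad d(z)=c(z)\,\frac{1-\tau\beta z_n}{1-q^{-1}}\quad\text{(split case)}.$$
By Lemmas 3.1 and 3.2,
$$h(\lambda)=\sum_{z\in\Omega\alpha}d(z)z^{-\lambda}\tag{3.2}$$
whenever $\lambda$ and $\lambda-e_n$ are almost dominant. The vectors $e_j$, $-e_n$ and $e_j-e_n$ are all almost dominant. So (3.2) holds for $\lambda=\mu$ and for $\lambda=\mu+e_j$, where $\mu$ is any dominant vector. By Lemmas 3.1 and 3.3, in both cases
$$d(\alpha)=(1-\eta q^{-1})^{-1}\Lambda_{w_0}(\Phi).\tag{3.3}$$

We need one observation.

$(*)$ *If $\sum_z\kappa(z)z^{-\mu}=0$ for all dominant $\mu$ fixed by $s_i$, then $\kappa(s_iz)=-\kappa(z)$ for all $z\in\Omega\alpha$.*

Indeed, these $\mu$ form a monoid that spans the hyperplane fixed by $s_i$. By the last condition in (3.1), $z$ and $wz$ define the same character of this monoid exactly when $w$ fixes the hyperplane pointwise, that is, when $w\in\{1,s_i\}$. Linear independence of characters now gives $(*)$.

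We claim that the function
$$E(z)=d(z)\,z^\rho\prod_{j=1}^nP(z_j)^{-1}$$
changes sign under every simple reflection.

Let $i<n$. If $\mu$ is dominant and $\mu_i=\mu_{i+1}$, then $h(\mu+e_{i+1})=0$ by Lemma 3.2(1). By (3.2) and $(*)$, the function $d(z)z_{i+1}^{-1}$ changes sign under $s_i$. So does $E$, because $s_i$ fixes $\rho+e_{i+1}$.

Let $i=n$. For dominant $\mu$ with $\mu_n=0$, insert the expansion of Lemma 3.1 into the second identity of Lemma 3.2(2) or (3). This is allowed because $\mu\pm e_n$ are almost dominant. By $(*)$, the function
$$c(z)(z_n-q^{-1}z_n^{-1})\quad\text{(nonsplit case)},\qquad c(z)(z_n-\tau\beta^{-1})\quad\text{(split case)}$$
changes sign under $s_n$. The first function equals $d(z)z_nP(z_n^{-1})$. So does the second, after multiplication by the $s_n$-invariant factor $(1-\tau\beta z_n)(1-\tau\beta z_n^{-1})/(1-q^{-1})$. Now $E(z)$ is $d(z)z_nP(z_n^{-1})$ times
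$$z^{\rho-e_n}\,P(z_n^{-1})^{-1}\prod_jP(z_j)^{-1},$$
which is also $s_n$-invariant. This proves the claim.

Thus $E(w\alpha)=\operatorname{sgn}(w)E(\alpha)$, and for dominant $\lambda$ equation (3.2) becomes
$$h(\lambda)=E(\alpha)\,\mathcal A\Big(\alpha^{-\lambda-\rho}\prod_jP(\alpha_j)\Big).$$
By (3.3) and (2.1), $E(\alpha)=C\big/\big((1-\eta q^{-1})\Delta\big)$. This is (1.4). ∎

## 4. Functional Equations and Continuation of the Bessel Functional

*Proof of Corollary 1.2.* The quotient of an alternating Laurent polynomial by $\Delta$ is an invariant Laurent polynomial. So the first assertion follows from Theorem 1.1 and (1.3).

Write $P(x)=1-\sigma x+\eta q^{-1}x^2$ and $u_l(x)=x^{-l}-x^l$. Then
$$x^{-l}P(x)-x^lP(x^{-1})=u_l-\sigma u_{l-1}+\eta q^{-1}u_{l-2}.\tag{4.1}$$
For $l=1$ this equals $(1-\eta q^{-1})u_1$. For any Laurent polynomials $p_i$ we have
$$\mathcal A\Big(\prod_ip_i(\alpha_i)\Big)=\det\big(p_i(\alpha_j)-p_i(\alpha_j^{-1})\big).$$
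If $\lambda_n=0$, the last row of the determinant for (1.4) is (4.1) with $l=1$, and (1.5) follows. If $\lambda=0$, the rows are (4.1) with $l=n,\dots,1$. Row operations reduce the determinant to $(1-\eta q^{-1})\det(u_{n+1-i}(\alpha_j))=(1-\eta q^{-1})\Delta$. Since $g_0\in K$, this gives $\mathcal H(1)=1$. ∎

The remaining theorem is proved in [BFF] by Bernstein's continuation principle. As is remarked there for $n=1$, it can also be deduced from the explicit formula, and we take that route. We use Casselman's criterion ([Ca1], §3): *$V$ is irreducible if $\alpha$ has trivial stabilizer in $\Omega$ and no $\alpha^{r^\vee}$ equals $q^{\pm1}$.*

*Proof of Theorem 1.3.* For fixed $g\in G$ and $\Psi\in X$, the vector $\pi(g)\Psi$ is a finite combination of fixed elements of $X$ whose coefficients are Laurent polynomials in $\alpha$.

Fix $\Psi$, an open subgroup $K'\subset K$ that fixes it, and a point of $\Gamma$. At this point $V$ is irreducible, so it is spanned by translates of $\Phi$. We may therefore choose $y_1,\dots,y_l\in G$ such that, at this point, the vectors
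$$\Psi_j=\int_{K'}\pi(ky_j)\Phi\,dk$$
form a basis of the finite-dimensional space $X^{K'}$. By Cramer's rule, $\Psi=\sum a_j(\alpha)\Psi_j$, where the $a_j$ are rational and regular at the chosen point. On a dense open subset of (1.2) we then have
$$\mathcal B(\Psi)=\sum_ja_j(\alpha)\int_{K'}H(ky_j)\,dk.$$
Each integral is a finite combination of values of $H=C\mathcal H$. So the right side is rational, and regular at the chosen point. That point was arbitrary in $\Gamma$, which proves the first assertion. Linearity and (1.3) are identities between rational functions that hold in (1.2), so they hold on $\Gamma$. ∎

## References

[BBF] B. Brubaker, D. Bump and S. Friedberg, *Matrix coefficients and Iwahori–Hecke algebra modules*, Adv. Math. 299 (2016); arXiv:1507.07572.

[BFF] D. Bump, S. Friedberg and M. Furusawa, *Explicit formulas for the Waldspurger and Bessel models*, Israel J. Math. 102 (1997), 125–177. Numbering follows arXiv:math/9410202.

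[Ca1] W. Casselman, *The unramified principal series of p-adic groups I: the spherical function*, Compositio Math. 40 (1980), 387–406.

[Ca2] W. Casselman, *Introduction to the theory of admissible representations of p-adic reductive groups*, notes.

[CS] W. Casselman and J. Shalika, *The unramified principal series of p-adic groups II: the Whittaker function*, Compositio Math. 41 (1980), 207–231.

[ChS] K. Y. Chan and G. Savin, *Iwahori component of Bessel model spaces*, arXiv:1806.04125.

[DE] J. F. van Diejen and E. Emsiz, *Discrete harmonic analysis on a Weyl alcove*, arXiv:1209.3296.

[Gu] N. Gurevich, *The twisted Satake isomorphism and Casselman–Shalika formula*, arXiv:1307.7510.

[KMS] S. Kato, A. Murase and T. Sugano, *Whittaker–Shintani functions for orthogonal groups*, Tohoku Math. J. 55 (2003), 1–64.

[Lu] Y. Luo, *A tale of two idempotents: Casselman–Shalika and spherical genericity*, arXiv:2607.28354.

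[Sa] Y. Sakellaridis, *Spherical functions on spherical varieties*, Amer. J. Math. 135 (2013), 1291–1381.

[Xi] Y. Xin, *Explicit formulas for the Bessel models: odd general spin groups*, arXiv:2509.03278.
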